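\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\def\iin{{\mathrm{in}_\preceq}}
\def\ZZ{{\mathbb{Z}}}
\def\KK{{\mathbb{K}}}
\def\CA{{\mathcal{A}}}
\def\CE{{\mathcal{E}}}
\def\mm{{\mathfrak{m}}}

\begin{document}

\title{Spherical initial ideals for symmetric minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1\leq k<n$, let $I_{n,k}$ be the ideal of $(k+1)$-minors of a generic symmetric $n\times n$ matrix. It defines a Gorenstein ring exactly when $n-k$ is odd. Conca, Ho\c{s}ten and Thomas asked whether it then has a squarefree Gorenstein initial ideal with the same number of generators. This was known for $k\in\{1,n-3,n-1\}$.

We give a positive answer for all $k$ and over every field. For an explicit term-order the minors form a Gr\"obner basis, and the initial complex is the join of a simplex on $kn/2$ vertices and a triangulated sphere. The sphere is a union of subword complexes of affine type $C$. For even $n-k$ we deduce that $I_{n,k}$ has a squarefree level initial ideal with the same number of generators and the same Cohen-Macaulay type.
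\end{abstract}

\maketitle

\section{Introduction and Basic Definitions}

The classical determinantal and Pfaffian ideals have squarefree Cohen-Macaulay initial ideals, but the usual ones are rarely Gorenstein. Conca, Ho\c{s}ten and Thomas \cite[Question 1.5]{CHT} asked whether a better term-order always preserves the Gorenstein property. For Pfaffians and for generic square matrices such orders come from generalized triangulations of polygons \cite{JW}, \cite{SW}, \cite{RS}. For symmetric matrices Conca, De Negri and Welker \cite{CDW} settled one more size of minors and reported that they had no candidate in the remaining cases.

Here we settle the symmetric case. Our starting point is the idea of Soll and Welker \cite{SW} for generic matrices: make a cyclic band of variables small, so that the leading term of a minor is a diagonal that wraps around the matrix, and then compare the initial ideal with the ideal of a pure complex. In a symmetric matrix the two directions of wrapping cannot be told apart, and we select the diagonal that wraps least. In \cite{SW} the comparison requires the number of facets. We use the $a$-invariant instead.

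Section \ref{known} collects earlier work and Section \ref{results} contains our results. Sections \ref{proofpure} and \ref{prooflinked} are combinatorial. Sections \ref{proofmain} and \ref{prooflevel} draw the algebraic and topological conclusions. The term-order is constructed in Section \ref{order}, which depends only on the definitions in Section \ref{results}.

We fix a field $\KK$ and refer to \cite{BH} for the following notions. For a simplicial complex $\Delta$ we write $I_\Delta$ and $\KK[\Delta]$ for its Stanley-Reisner ideal and ring. We write $\Delta\star 2^\Theta$ for its join with the simplex on a set $\Theta$. A \emph{ridge} of a pure complex is a face with one element less than a facet. We call $\Delta$ a \emph{homology sphere} over $\KK$ if the link of each face, including $\emptyset$, has the homology over $\KK$ of a sphere of its own dimension. This holds if and only if $\KK[\Delta]$ is Gorenstein with $a$-invariant $0$. Here the $a$-invariant of a graded ring $R$ is the top degree of the local cohomology module $H_\mm^{\dim R}(R)$. By Hochster's formula, $H^d_\mm(\KK[\Delta])$ lives in nonpositive multidegrees, and its part of degree $0$ is $\widetilde H^{d-1}(\Delta;\KK)$.

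A standard graded Cohen-Macaulay ring is \emph{level} if its canonical module is generated in one degree. The number of generators of this module is the \emph{type}. The type is at least the last nonzero entry of the $h$-vector, with equality exactly for level rings.

\section{Initial ideals of symmetric minors}\label{known}

Let $S=\KK[x_{ij}\mid 1\leq i\leq j\leq n]$ and $x_{ji}=x_{ij}$. For $1\leq k<n$ let $I_{n,k}\subset S$ be generated by the $(k+1)$-minors of $(x_{ij})$. The following facts are due to Kutz, Goto, Barile and Conca.

\begin{theorem}[{see \cite[Theorem 2.1]{CDW}}]\label{basic}
The ring $S/I_{n,k}$ is Cohen-Macaulay of dimension $kn-\binom k2$. It is Gorenstein if and only if $n-k$ is odd, and then its $a$-invariant is $-kn/2$.
\end{theorem}

The minors form a Gr\"obner basis for a diagonal term-order \cite{Co}, but that initial ideal is Gorenstein only for $k=n-1$. Squarefree Gorenstein initial ideals were found for $k=1$ in \cite{CHT} and \cite{BR}, and for $k=n-3$ in \cite{CDW}. The cases $1<k<n-3$ are left open in \cite{CDW}.

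For Pfaffians the question was answered by Jonsson and Welker \cite{JW}. For generic square matrices, Soll and Welker \cite{SW} reduced it to an enumeration that was carried out by Rubey and Stump \cite{RS}. In both cases the initial complex is the join of a simplex and a sphere, and such initial ideals are called \emph{spherical}. Both spheres are subword complexes, in the sense of Knutson and Miller \cite{KM}, for finite Coxeter groups; see \cite{CLS}.

Outside the Gorenstein case one can ask that the type be preserved. For $I_{n,n-2}$ the diagonal order does this \cite[Example 1.2]{CHT}. For the $2$-minors of a generic rectangular matrix, a level initial ideal was found by Bisio \cite{Bi}.

We will use the following comparison. The inequalities are standard, and the equality is the theorem of Conca and Varbaro.

\begin{theorem}[\cite{CV}]\label{cv}
Let $I\subset S$ be homogeneous and let $\preceq$ be a term-order. The graded Betti numbers of $S/I$ are at most those of $S/\iin(I)$, and
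$$\dim_\KK H^i_\mm(S/I)_j\leq\dim_\KK H^i_\mm(S/\iin(I))_j\quad\text{for all }i,j.$$
If $\iin(I)$ is squarefree, then the displayed inequalities are equalities.
\end{theorem}

\section{Main results and the complex $\Sigma_{n,k}$}\label{results}

\begin{theorem}\label{main}
Let $1\leq k<n$ with $n-k$ odd. There is a term-order $\preceq$ for which the $(k+1)$-minors form a Gr\"obner basis of $I_{n,k}$ and
$$\iin(I_{n,k})=I_{\Sigma_{n,k}\star 2^\Theta}.$$
Here $\#\Theta=kn/2$, and $\Sigma_{n,k}$ is a triangulation of the sphere of dimension $k(n-k+1)/2-1$. In particular, $\iin(I_{n,k})$ is squarefree and Gorenstein, and has the same number of generators as $I_{n,k}$.
\end{theorem}

\begin{theorem}\label{level}
Let $1\leq k<n$ with $n-k$ even. There is a term-order for which the $(k+1)$-minors form a Gr\"obner basis of $I_{n,k}$ and the initial ideal is squarefree and defines a level ring of the same type as $S/I_{n,k}$.
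\end{theorem}

The $g$-theorem for simplicial spheres \cite{Ad}, \cite{PP}, \cite{KX} turns Theorem \ref{main} into a statement about Hilbert series.

\begin{corollary}
For $n-k$ odd, the $h$-vector $(h_0,\dots,h_d)$ of $S/I_{n,k}$ is unimodal, and $(h_0,h_1-h_0,\dots,h_{\lfloor d/2\rfloor}-h_{\lfloor d/2\rfloor-1})$ is the Hilbert function of a standard graded algebra.
\end{corollary}

We do not know whether the spheres $\Sigma_{n,k}$ are always piecewise linear.

For $k=n-1$, Theorem \ref{main} holds for a diagonal order, with $\Sigma_{n,k}$ the boundary of the simplex on $x_{11},\dots,x_{nn}$. From now on let
$$n=k+2b+1,\qquad b\geq1,\qquad L=(b+1)(2b+1),$$
and read the indices of the variables modulo $n$.

An \emph{arc} is an interval $[i,j]$ of integers with $0\leq j-i\leq b$, taken up to translation by multiples of $n$. We identify it with the variable $x_{ij}$. Let $\CA$ be the set of the $n(b+1)$ arcs, and let $\Theta$ be the set of the other $kn/2$ variables. An arc \emph{wraps} if it has a representative with $i\leq0<j$. Two arcs are \emph{nested} if a representative of one contains a representative of the other.

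Each arc has one representative whose \emph{time} $i+j$ lies in $[2,2n+1]$. We list the arcs by time, and by length within each time, and record for each arc the letter $j-i$. This gives the word
$$Q_n=c^n,\qquad c=(0\,2\,4\cdots)(1\,3\,5\cdots),$$
in the letters $0,\dots,b$. For $F\subseteq\CA$ let $Q_n\setminus F$ be the subword of the arcs outside $F$.

A letter $a$ \emph{blocks} the integers $q\equiv\pm a \pmod{2b}$. A \emph{path} from $p$ to $q$ for a word $P=a_1\cdots a_m$ is a sequence of integers $p=q_0,q_1,\dots,q_{m+1}=q$, its \emph{levels}, such that $a_r$ does not block $q_r$ for $1\leq r\leq m$. Its length is $\sum_r|q_{r+1}-q_r|$. Let $d_P(p,q)$ be the least length of such a path.

\begin{defn}
A word $P$ is \emph{admissible} if
$$d_P(0,0)>4b\qquad\text{and}\qquad d_P(-h,2b+h)>4b\quad\text{for }0\leq h\leq b.$$
It is \emph{minimal} if it is admissible and no proper subword is. We set
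$$\Sigma_{n,k}:=\{F\subseteq\CA\mid Q_n\setminus F\text{ is admissible}\}.$$
\end{defn}

Inserting letters cannot decrease $d_P$, so this is a simplicial complex. For $b=1$ the minimal words are $010101$ and $101010$. By Gale's evenness condition we then obtain the boundary of the $(2n-6)$-dimensional cyclic polytope with $2n$ vertices, as in \cite{CDW}.

We note one simplification of paths. The letters of time $T$ block only integers of the parity of $T$. If a path is not constant on these letters, it passes an integer of the other parity, and it may stay there for all of them without becoming longer. So \emph{a shortest path may be assumed to have a single level $H(T)$ at each time $T$}.

Next we describe the leading monomials. A \emph{chain of size $t$} is a sequence $(i_s,j_s)_{s\in\ZZ}$ in $\ZZ^2$, strictly increasing in both coordinates, with $|i_s-j_s|\leq b$ and $(i_{s+t},j_{s+t})=(i_s+n,j_s+n)$. Its \emph{flux} is
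$$\#\{s\mid i_s\leq0<j_s\}-\#\{s\mid j_s\leq0<i_s\}.$$
The chain is \emph{leading} if its flux is zero, or if its flux is positive and $i_{s+1}-j_s>b$ for some $s$. Its arcs are the $x_{i_sj_s}$, $1\leq s\leq t$. Both $\min(i_s,j_s)$ and $\max(i_s,j_s)$ increase strictly, so these arcs are distinct and no two are nested.

\begin{theorem}\label{chains}
There is a term-order $\preceq$ such that the following hold.
\begin{itemize}
\item[(i)] For a leading chain of size $t$, the minor with rows $i_1,\dots,i_t$ and columns $j_1,\dots,j_t$ has leading monomial $x_{i_1j_1}\cdots x_{i_tj_t}$.
\item[(ii)] Every nonface of $\Sigma_{n,k}$ contains the arcs of a leading chain of size $k+1$.
\end{itemize}
\end{theorem}

This gives one inclusion in Theorem \ref{main}. The other rests on two combinatorial facts. Call a ridge \emph{thin} if it lies in exactly two facets. Call two facets \emph{linked} if they are joined by a sequence of facets in which consecutive members share a thin ridge.

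\begin{theorem}\label{pure}
Every minimal word has length $L$. Hence $\Sigma_{n,k}$ is pure, and its facets have $k(b+1)$ elements.
\end{theorem}

\begin{theorem}\label{linked}
If $n>L$, then any two facets of $\Sigma_{n,k}$ are linked.
\end{theorem}

\section{Proof of Theorem \ref{pure}}\label{proofpure}

Let the letter $a$ act on $\ZZ+\frac12$ by exchanging $q-\frac12$ and $q+\frac12$ for every $q$ that it blocks. These involutions generate the Coxeter group $W$ of type $\widetilde C_b$. Its elements satisfy $u(-i)=-u(i)$ and $u(i+2b)=u(i)+2b$. The letters of a word act from left to right, and the trajectory of a half-integer is its \emph{wire}. We use the following standard facts; see \cite{BB}, \cite{KM}.

A word is reduced if and only if no two wires cross twice. The length $\ell(u)$ is the number of hyperplanes
\begin{equation}\label{hyper}
y_\alpha\in b\ZZ,\qquad y_\alpha\pm y_{\alpha'}\in2b\ZZ\quad(\alpha<\alpha')
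\end{equation}
that separate $(\frac12-\alpha)_{1\leq\alpha\leq b}$ from $(u(\frac12-\alpha))_{1\leq\alpha\leq b}$. The Demazure product $\delta(P)$ is obtained by multiplying the letters of $P$, starting from either end, and skipping those that would lower the length.

For integers $p,q$ put $\rho_u(p,q)=\#\{i<p\mid u(i)>q\}$. The next lemma is a periodic form of the known relation between Demazure products and min-plus products (compare \cite{Ti}).

\begin{lemma}\label{dist}
If $u=\delta(P)$, then $d_P(p,q)=q-p+2\rho_u(p,q)$.
\end{lemma}

\begin{proof}
This holds for the empty word. Assume it for $P$, and put $D(q)=d_P(p,q)$. Then $D(q+1)-D(q)$ is $-1$ if $u^{-1}(q+\frac12)<p$ and $1$ otherwise. Appending a letter replaces $D(q)$ by $1+\min(D(q-1),D(q+1))$ at each blocked $q$. This adds $2$ if $u^{-1}(q-\frac12)<p<u^{-1}(q+\frac12)$, and changes nothing otherwise. If the letter raises the length, this is the change of $2\rho_u(p,q)$. If it lowers the length, there is no such $q$.
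\end{proof}

So $P$ is admissible if and only if $u=\delta(P)$ satisfies
\begin{equation}\label{adm}
\rho_u(0,0)\geq2b+1,\qquad \rho_u(-h,2b+h)\geq b+1-h\quad(0\leq h\leq b).
\end{equation}
We then call $u$ admissible as well. In particular, minimal words are reduced.

Let $(i,j)$ be an inversion of $u$, that is, $i<j$ and $u(i)>u(j)$. To \emph{uncross} it means to exchange the values at $i$ and $j$, and likewise at all images of this pair under negation and translation by $2b\ZZ$. In a reduced word for $u$ this deletes the letter at which the two wires cross. The function $\rho_u$ drops by the sum of the indicator functions of the rectangle
$$i<p<j,\qquad u(j)<q<u(i)$$
and its images. Hence only the following \emph{test points} in this rectangle affect \eqref{adm}:
$$(2br,2br),\qquad \pm(-h,2b+h)+(2br,2br)\qquad(r\in\ZZ,\ 0\leq h\leq b).$$
If $i\not\equiv-j\pmod{2b}$, then $\rho_u(-h,2b+h)$ drops by the number of test points in the rectangle that belong to $h$. Note that the points with the minus sign satisfy $q\leq p-2b$.

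Rotation of words is a basic tool in \cite{CLS}. Here all letters but one may be rotated, as in the partial conjugation of \cite{He}.

\begin{lemma}\label{rotate}
For $a\neq0$, the word $aP$ is admissible if and only if $Pa$ is.
\end{lemma}

\begin{proof}
If $a$ blocks neither $p$ nor $q$, then $d_{aP}(p,q)=d_P(p,q)=d_{Pa}(p,q)$. This covers all conditions except the one for $h=a$. If $Pa$ violates that one, then for a suitable $h'=a\pm1$
$$d_P(-h',2b+h')\leq1+d_P(-a,2b+h')=d_{Pa}(-a,2b+a)\leq4b.$$
This forces $0\leq h'\leq b$, so $aP$ violates the condition for $h'$. The converse is symmetric.
\end{proof}

For a word $Y$ in the letters $1,\dots,b$, define $d^\circ_Y$ like $d_Y$, but let $a$ block only the integer $a$. Let $\delta^\circ(Y)$ be its Demazure product in the symmetric group $S_{b+1}$. Lemma \ref{dist} and its proof apply to $d^\circ$ and $\delta^\circ$ if we identify $\gamma\in\{1,\dots,b+1\}$ with $\gamma-\frac12$.

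\begin{lemma}\label{finite}
Let $Y$ be a word in $1,\dots,b$. Then $PY$ is admissible if and only if $d_P(0,0)>4b$ and
$$d_P(-h,2b+q)+d^\circ_Y(q,h)>4b\qquad(0\leq h\leq b,\ 0\leq q\leq b+1).$$
In particular, this depends only on $P$ and $\delta^\circ(Y)$.
\end{lemma}

\begin{proof}
We have $d_{PY}(0,0)=d_P(0,0)$. The minimum of the displayed sum over $q\in\ZZ$ is attained in $[0,b+1]$. It is the least length of a path for $PY$ when each letter $a$ of $Y$ blocks only $2b+a$. So it is at most $d_{PY}(-h,2b+h)$.

Conversely, take such a path of length at most $4b$. Its levels are at most $3b$. Raise to $2b$ every smaller level that belongs to a letter of $Y$. This does not increase the length, and on $[2b,3b]$ the two blocking rules agree.
\end{proof}

For $u\in W$ put $m(i)=\lceil u(i)/2b\rceil-\lceil i/2b\rceil$. This function is odd and has period $2b$. We call $m_\alpha=m(\frac12-\alpha)$, $1\leq\alpha\leq b$, the \emph{laps} of $u$. The letters $1,\dots,b$ preserve the intervals $(2br,2br+2b)$, so multiplication by them on either side preserves the multiset of the $|m_\alpha|$. With $x^+=\max(x,0)$ we have
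\begin{equation}\label{laps}
\rho_u(0,2br)=\sum_\alpha(|m_\alpha|-r)^+\qquad(r\geq0).
\end{equation}

Every element of $W$ has a reduced word $XVY$, where $X$ and $Y$ use only $1,\dots,b$ and $V$ represents the shortest element $v$ of the double coset with respect to these letters. Both $v$ and $v^{-1}$ are increasing on each interval $(2br,2br+2b)$. Lemma \ref{rotate} shows that rotation preserves minimality. So every minimal word can be brought to a minimal word of the \emph{standard form} $VY$, by choosing another reduced word and rotating $X$ to the end.

\begin{lemma}\label{types}
If $VY$ is a minimal word in standard form, then its laps are
$$(m_1,\dots,m_b)=(4^e,3^{f-e},2^\mu,1^{\nu}),$$
where exponents denote repetition, $e\in\{0,1\}$, $f\geq1$, $\nu=f+e-1$ and $\mu=b-f-\nu\geq0$.
\end{lemma}

\begin{proof}
Let $u=\delta(VY)$. It has the same laps as $v$.

(A) \emph{We have $\sum|m_\alpha|=2b+1$.} The word $V$ begins with $0$. Deleting this letter lowers $\rho(0,0)$ by at most one and does not affect the conditions for $h\geq1$. By \eqref{laps}, the condition for $h=0$ follows from $\rho(0,0)\geq2b+1$. So minimality gives $\rho_u(0,0)=2b+1$.

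(B) \emph{No lap is zero.} Otherwise $\rho_u(0,2b)\geq b+2$ by \eqref{laps}. Moreover, since $u(-2b-i)=-2b-u(i)$, there is $j\in(-2b,0)$ with $u(j)\in(-b,0)$. Let $y=u(i)$ be the least positive value that $u$ takes at a position $i<-2b$. Then $y<2b$. The test points in the rectangle of the inversion $(i,j)$ are among the $(-2b-h,h)$ with $h<y$. For these $h$, the choice of $y$ gives
$$\rho_u(-h,2b+h)\geq\rho_u(0,2b+h)-h=\rho_u(0,2b)-h\geq b+2-h.$$
So uncrossing $(i,j)$ preserves \eqref{adm}, a contradiction.

As $v$ is increasing on $(-2b,0)$, we have $v(-\frac12)>\dots>v(\frac12-b)>-b$. Therefore $m_1\geq\dots\geq m_b\geq1$.

(C) \emph{The number $e=\sum(m_\alpha-3)^+$ is at most one.} Otherwise $m_1\geq4$, and $m_b=1$ by (A). The rectangle of the inversion $(-\frac12-2b,\frac12-b)$ lies in $-2b\leq p\leq-b$, $q>0$. So it contains no test point other than $(-b,3b)$. But $\rho_u(-b,3b)\geq\rho_u(-2b,4b)=e\geq2$, and uncrossing again preserves \eqref{adm}.

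Now let $f$ be the number of laps that are at least $3$, and apply (A).
\end{proof}

We call $(e,f)$ the \emph{class} of the minimal word. It is determined by the multiset of the $|m_\alpha|$. Since $v^{-1}$ is increasing on $(0,2b)$, the class determines $v$:
\begin{equation}\label{v}
v(\tfrac12-\alpha)=2b(m_\alpha-1)+\beta_\alpha-\tfrac12,
\end{equation}
where the permutation $\beta$ of $1,\dots,b$ reverses each block of indices with equal laps.

Put $M=2f+\mu=b+1-e$. Define $\pi\in S_M\subseteq S_{b+1}$ in one-line notation by
$$\pi=[\,M-f+1,\dots,M,\quad M-f,M-f-1,\dots,f+1,\quad 1,\dots,f\,].$$

\begin{lemma}\label{pi}
Let $v$ be given by \eqref{v}, with laps as in Lemma \ref{types}, and let $Y$ be any word in $1,\dots,b$. Then $VY$ is admissible if and only if $\delta^\circ(Y)\geq\pi$ in Bruhat order.
\end{lemma}

\begin{proof}
The condition at $(0,0)$ holds by \eqref{laps}. Fix $h$. We have
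$$\rho_v(-h,2b)=b+1-\min(h,M-f),\qquad g_h:=\rho_v(-h,4b)=e+(f-h)^+.$$
The difference of these numbers is $s_h=M-h'$, where $h'$ is the point of $[f,M-f]$ nearest to $h$. As $v^{-1}$ is increasing on $(2b,4b)$, the values in this interval taken at positions $i<-h$ are its $s_h$ smallest half-integers. Thus
$$d_V(-h,2b+q)=2b+h+2g_h+s_h+|q-s_h|\qquad(0\leq q\leq b+1),$$
and the sum in Lemma \ref{finite} is smallest at $q=s_h$. With $z=\delta^\circ(Y)$, the condition for $h$ becomes
$$\#\{\gamma\leq s_h\mid z(\gamma)>h\}\geq b+1-h-g_h=M-\max(h,f).$$
For $f\leq h\leq M-f$ this says that $z(\gamma)>h$ for all $\gamma\leq M-h$. The conditions for the other $h$ follow from those for $h=f$ and $h=M-f$.

So the matrix of $z$ has to vanish on a union of rectangles. This union is the diagram of the dominant permutation $\pi$, and vanishing on it is equivalent to $z\geq\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pure}]
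By Lemma \ref{pi}, the minimal words in standard form are the $VY$ with $Y$ a reduced word for $\pi$ in $S_{b+1}$. We have
$$\ell(\pi)=f^2+2f\mu+\tbinom\mu2.$$
To find $\ell(v)$ we count the hyperplanes \eqref{hyper}, using \eqref{v}. The form $y_\alpha$ contributes $2m_\alpha-1$. For $\alpha<\alpha'$, the sum contributes $m_\alpha+m_{\alpha'}-1$ and the difference contributes $(m_\alpha-m_{\alpha'}-1)^+$. Hence
\begin{align*}
\ell(v)={}&3b+2+2\sum_\alpha(b-\alpha)(m_\alpha-1)+\#\{\alpha<\alpha'\mid m_\alpha=m_{\alpha'}\}\\
={}&3b+2+2(b+e)(b-1)-\nu(\nu-1)-(b-f)(b-f-1)\\
&+(f-1)^2+\tbinom\mu2.
\end{align*}
Substituting $\mu=b-f-\nu$ gives
$$\ell(v)+\ell(\pi)=2b^2+b+3+2(b-1)(f+e-\nu)=2b^2+3b+1=L.$$
Finally, $n(b+1)-L=k(b+1)$.
\end{proof}

\section{Proof of Theorem \ref{linked}}\label{prooflinked}

As $n>L$, every word of length at most $L+1$ is a subword of $Q_n$. An admissible word of length $L+1$ gives a thin ridge if exactly two of its letters are \emph{deletable}, meaning that their removal leaves an admissible word.

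We use two facts from \cite{KM}, valid in any Coxeter group. Subword complexes are shellable, so any two facets are connected through ridges. Also, a word of length $\ell(u)+1$ with Demazure product $u$ contains exactly two reduced words for $u$.

\begin{lemma}\label{sameclass}
Facets whose complementary words have the same class are linked.
\end{lemma}

\begin{proof}
The facets whose complementary words represent a given $u$ form a subword complex. The word of a ridge shared by two of them is not reduced, so its Demazure product is $u$ and the ridge is thin. Hence these facets are linked, and we may speak of linked minimal words.

Let $aP$ be minimal with $a\neq0$. By Lemma \ref{rotate}, the word $aPa$ has as many deletable letters as $aaP$, namely two. So $aP$ and $Pa$ are linked. Thus every minimal word is linked to one in standard form.

Finally, two reduced words for $\pi$ in $S_{b+1}$ that differ by one braid or commutation move lie in a word $Y$ of length $\ell(\pi)+1$ with $\delta^\circ(Y)=\pi$. By Lemma \ref{pi}, exactly two letters of $Y$ are deletable from $VY$. No letter of $V$ is deletable, since Lemma \ref{finite} would then give an admissible word of length $L-1$. So all standard forms of a class are linked.
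\end{proof}

The classes are $(0,f)$ for $1\leq f\leq(b+1)/2$ and $(1,f)$ for $1\leq f\leq b/2$. The next lemma therefore completes the proof of Theorem \ref{linked}.

\begin{lemma}
The class $(1,f)$ is linked to $(0,f)$, and to $(0,f+1)$ if $2f<b$.
\end{lemma}

\begin{proof}
Let $v$ and $\pi$ belong to the class $(1,f)$, so that $M=b\geq2$. Let $u_0\in W$ be represented by $V$ followed by a reduced word for $\pi$. With $\gamma_\alpha=\pi(\beta_\alpha)$ we have
$$u_0(\tfrac12-\alpha)=2b(m_\alpha-1)+\gamma_\alpha-\tfrac12.$$
Here $\gamma_\alpha>b-f$ if $m_\alpha\geq3$, $\gamma_\alpha=\alpha$ if $m_\alpha=2$, and $\gamma_\alpha\leq f$ if $m_\alpha=1$. It follows that $u_0$ satisfies all conditions \eqref{adm} with equality.

Choose an index $g$ in one of two ways:
\begin{itemize}
\item[(I)] $\beta_g=f$, so that $m_g\geq3$ and $\gamma_g=b$;
\item[(II)] $m_g=2$, which is possible if $2f<b$.
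\end{itemize}
In both cases $\pi(\beta_g)>\pi(\gamma)$ for $\beta_g<\gamma\leq b$. So $\pi$ has a reduced word that begins with $\beta_g,\beta_g+1,\dots,b-1$. Insert the letter $b$ after these letters, and call the result $Y$. The word $VY$ has length $L+1$, and its product $u$ differs from $u_0$ only in
$$u(\tfrac12-g)=2bm_g-\gamma_g+\tfrac12$$
and the values determined by this one. So $u$ also satisfies \eqref{adm} with equality, except that $\rho_u(-b,3b)=2$ in case (I).

\emph{Existence of a second facet.} Consider the inversions
\begin{equation}\label{cand}
(-\tfrac12-2br,\ \tfrac12-\alpha),\qquad m_\alpha\in\{1,2\},\quad 1\leq r\leq3-m_\alpha.
\end{equation}
For $r=2$ the rectangle contains the test point $(-2b-f,f)$, and $f<b$. For $r=1$ and $\alpha\neq g$, its test points are the $(-h,2b+h)$ with $\alpha\leq h\leq b$. For $r=1$ and $\alpha=g$ it has none, because $u(\frac12-g)>3b$.

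So exactly one of the inversions \eqref{cand} can be uncrossed without violating \eqref{adm}. It has $r=1$, with $\alpha=b$ in case (I) and $\alpha=g$ in case (II). The result has length at least $L$. Hence $VY$ is reduced, and the result is represented by a minimal subword. In case (I) the laps $4,1$ become $3,2$, which gives the class $(0,f)$. In case (II) the laps $4,2$ become $3,3$, which gives the class $(0,f+1)$.

\emph{There is no third facet.} Let $u'$ be admissible and obtained by deleting one letter of $VY$, that is, by uncrossing an inversion $(i,j)$. Put $r=\lceil j/2b\rceil-\lceil i/2b\rceil$. Then $0\leq r\leq m(i)-m(j)$, and the two values $m(i),m(j)$ are replaced by $m(j)+r$ and $m(i)-r$. The sum of the $|m_\alpha|$ must remain $2b+1$.

Suppose that the class of $u'$ has $e=1$. The number of letters $b$ is preserved by rotations and by the braid moves of $W$. In a standard form with $e=1$ it is $\sum(m_\alpha-1)=b+1$, the number of separating hyperplanes $y_\alpha\in b+2b\ZZ$. So the deleted letter is a $b$. Deleting a letter $b$ of $V$ replaces some $m_\alpha$ by $2t-m_\alpha$ with $1\leq t<m_\alpha$, which lowers the sum. So we have deleted the letter $b$ of $Y$, and $u'=u_0$.

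Suppose that the class of $u'$ has $e=0$. Then the lap $4$ has disappeared. Replacing $(i,j)$ by $(-j,-i)$ if necessary, we get $m(i)=4$ and $0<r<4-m(j)$. Since the sum does not drop, $m(j)>0$. So $(i,j)$ is a translate of one of the inversions \eqref{cand}.

Thus $VY$ gives a thin ridge.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

Write $I=I_{n,k}$, $\Sigma=\Sigma_{n,k}$ and $d=k(b+1)$. Then $D:=d+\#\Theta=\dim S/I$.

\begin{lemma}\label{compare}
Suppose that
\begin{itemize}
\item[$(\ast)$] every nonzero $(d-1)$-cycle of $\Sigma$ over $\KK$ involves all facets.
\end{itemize}
Then $\iin(I)=I_{\Sigma\star2^\Theta}$, the $(k+1)$-minors form a Gr\"obner basis, and $\Sigma$ is a homology sphere over $\KK$.
\end{lemma}

\begin{proof}
Let $\Sigma'$ be generated by those facets of $\Sigma$ whose corresponding minimal prime of $I_{\Sigma\star2^\Theta}$ contains $\iin(I)$. By Theorem \ref{chains},
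$$I_{\Sigma\star2^\Theta}\subseteq\iin(I)\subseteq I_{\Sigma'\star2^\Theta}.$$
The first ideal is radical and, by Theorem \ref{pure}, unmixed of dimension $D$. The other two agree after localizing at any of its minimal primes. So their quotient has dimension less than $D$, and
$$H^D_\mm(S/\iin(I))_{-\#\Theta}\cong H^D_\mm(\KK[\Sigma'\star2^\Theta])_{-\#\Theta}\cong\widetilde H^{d-1}(\Sigma';\KK).$$
The left side is nonzero by Theorems \ref{basic} and \ref{cv}. Now $(\ast)$ gives $\Sigma'=\Sigma$, so the three ideals coincide. By Theorem \ref{chains} they are generated by leading monomials of minors.

By Theorem \ref{cv}, the ring $R=\KK[\Sigma]$ is Cohen-Macaulay. It has $a$-invariant $0$, and it has the symmetric $h$-vector of $S/I$. So its canonical module $\omega$ has the same Hilbert series as $R$.

Take $0\neq\eta\in\omega_0$. As $\omega$ is torsion-free and $R$ is reduced, the annihilator of $\eta$ is an intersection of minimal primes. It thus defines a subcomplex $\Sigma''$ generated by facets. Then $\eta$ lies in $\mathrm{Hom}_R(\KK[\Sigma''],\omega)_0$, which is dual to $\widetilde H^{d-1}(\Sigma'';\KK)$. By $(\ast)$ we get $\Sigma''=\Sigma$. So $R\cong R\eta=\omega$, and $\Sigma$ is a homology sphere.
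\end{proof}

For $n>L$, condition $(\ast)$ follows from Theorem \ref{linked}. For general $n$, keep $b$ fixed and choose $N>\max(n,L)$. The word $c^n$ is admissible, by Theorem \ref{chains}(ii) applied to the empty set. So the last $(N-n)(b+1)$ letters of $c^N$ form a face of $\Sigma_{N,N-2b-1}$, and the link of this face is $\Sigma$. Hence $\Sigma$ is a homology sphere, and in particular satisfies $(\ast)$.

Thus the conclusions of Lemma \ref{compare} hold for all $n$ and all fields, and $\Sigma$ is a homology sphere over $\ZZ$. It remains to determine its homeomorphism type.

\begin{lemma}\label{simply}
For $k\geq2$, the complex $\Sigma$ and the links of its vertices are simply connected.
\end{lemma}

\begin{proof}
We now know that the minimal nonfaces are the sets of arcs of leading chains of size $k+1$. None of them contains a nested pair. Let $\Gamma$ be the link of an arc $G$, and fix an arc $E\neq G$ that is nested with $G$.

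If $k\geq3$, then $\Sigma$ has a complete $2$-skeleton and every set $\{G,E,A,B\}$ is a face. So the $1$-skeleton of $\Gamma$ lies in a cone with apex $E$, and we are done.

Let $k=2$. In both $\Sigma$ and $\Gamma$ the vertex $E$ is adjacent to all other vertices. So the fundamental group is generated by the classes $[AB]$ of the loops $E,A,B,E$, where $AB$ is an edge. We allow $A=B$, with $[AA]=1$. If $A,A'$ are nested and $AB,A'B$ are edges, then $EAA'$ and $AA'B$ are faces, and hence
\begin{equation}\label{slide}
[AB]=[A'B].
\end{equation}
The graph of nested pairs is connected, also after removing $G$. So \eqref{slide} shows that $\Sigma$ is simply connected. For $\Gamma$ it shows that $[AB]=1$ in each of the following cases: $A$ or $B$ is nested with $G$; $A$ and $B$ are nested; some arc other than $G$ is nested with both.

Now let $G,A,B$ be pairwise not nested, in this cyclic order. List all their representatives as $[l_s,r_s]$, $s\in\ZZ$, with both endpoints increasing. Call one of the arcs \emph{anchored} if it is connected to a wrapping arc of the triple through overlapping arcs of the triple. Put $(i_s,j_s)=(l_s,r_s)$ for anchored arcs, and $(i_s,j_s)=(r_s,l_s)$ for the others. This is a chain.

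In any chain, overlapping arcs have the same sign of $j-i$. So, among the chains of positive flux with these arcs, ours maximizes every $i_{s+1}-j_s$. We conclude:
\begin{equation}\label{triple}
GAB\text{ is a face}\iff\text{some arc wraps, and }i_{s+1}-j_s\leq b\text{ for all }s.
\end{equation}
Let $GAB$ be a face, with $G,A,B$ represented by $s=0,1,2$. If $A$ and $B$ overlap, they contain a common arc of length $0$, and $[AB]=1$. So assume $r_1<l_2$.

\begin{itemize}
\item[(Case 1)] Neither $A$ nor $B$ is anchored. By \eqref{triple}, $[l_1,r_2]$ is an arc. It contains both, so $[AB]=1$.

\item[(Case 2)] Exactly one is anchored, by symmetry $A$. By \eqref{triple}, $B'=[r_1,r_2]$ is an arc, and it contains $B$. The triple $GAB'$ is a face: either it contains a nested pair, or \eqref{triple} applies and no difference $i_{s+1}-j_s$ has increased. As $A$ and $B'$ overlap, $[AB]=[AB']=1$.

\item[(Case 3)] Both are anchored. Then $l_1\leq r_0$ and $l_3\leq r_2$. Extend $A$ to the right until it has length $b$. Then move it to $A_0=[r_0,r_0+b]$ by alternately dropping its first point and adding a last point. In the mirror-symmetric way move $B$ to $B_0=[l_3-b,l_3]$. During this process the union of the three arcs only grows, and the gap between $A$ and $B$ only shrinks. If they come to overlap, then $[AB]=1$. Otherwise \eqref{triple} and \eqref{slide} give $[AB]=[A_0B_0]$.
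\end{itemize}

The arcs $A_0$ and $B_0$ depend only on $G$, so $\pi_1(\Gamma)$ is cyclic. As $\Gamma$ is an integral homology sphere of dimension $2b\geq2$, this group is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to show that $\Sigma$ is homeomorphic to a sphere. For $k=1$ the ideal $I$ is toric, so its initial complex is a triangulation of a polytope \cite[Theorem 8.3]{St}. The link $\Sigma$ of $\Theta$ is then a ball or a sphere, and its homology excludes a ball.

For $k\geq2$ the dimension $k(b+1)-1$ is $3$ or at least $5$. A simplicial homology manifold of dimension $3$ is a manifold. In dimension at least $5$ it is a topological manifold if its vertex links are simply connected \cite{Ed}, \cite{GS}. By Lemma \ref{simply}, $\Sigma$ is therefore a closed simply connected manifold with the homology of a sphere. The topological Poincar\'e theorem \cite{Ne}, \cite{MT} shows that it is a sphere.

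Finally, $I$ and $\iin(I)$ are both generated in degree $k+1$ and have the same Hilbert function. So they have the same number of generators.
\end{proof}

\section{Proof of Theorem \ref{level}}\label{prooflevel}

We keep $n=k+2b+1$ and prove the theorem for $I_{n-1,k}$, realized in the rows and columns $2,\dots,n$. Let $\CE$ be the set of the $2b+1$ arcs with an endpoint at $1$. Let $\Sigma^\circ$ be the restriction of $\Sigma=\Sigma_{n,k}$ to $\CA\setminus\CE$.

A minor involves the index $1$ if and only if each of its monomials does. So the minors of the smaller matrix form a Gr\"obner basis for the restriction of $\preceq$. The initial complex is the join of $\Sigma^\circ$ with a simplex on $kn/2-k$ vertices. By Theorems \ref{basic} and \ref{cv}, the ring $\KK[\Sigma^\circ]$ is Cohen-Macaulay, of the same dimension as the Gorenstein ring $\KK[\Sigma]$.

Its canonical module is therefore the annihilator of $\CE$ in $\KK[\Sigma]$. This ideal is generated by the monomials of the \emph{closed} faces, by which we mean the $F\in\Sigma^\circ$ such that $F\cup\{A\}\notin\Sigma$ for all $A\in\CE$.

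\begin{lemma}\label{closed}
Every closed face $F$ contains a closed face with $k$ elements.
\end{lemma}

\begin{proof}
Represent the arcs by the intervals $[i,j]$ with $1\leq j\leq n$. Only wrapping arcs change their representatives. Intervals with equal or adjacent letters are comparable in the componentwise order, so all linear extensions of this order give the same word up to commutations. Thus commutations and Lemma \ref{rotate} transform $Q_n\setminus F$ into
$$UY,\qquad U=(b\cdots2\,1)\,Z\,(0\,1\cdots b).$$
The letters in parentheses come from $\CE$. The word $Z$ comes from the arcs outside $F$ with $1$ in their interior, so its letters are at least $2$. The word $Y$ lists by time the arcs outside $F$ that lie in $[2,n]$.

No letter from $\CE$ is deletable. After deleting letters of $Z$, we may assume that no letter of $U$ is deletable. Put $w_1=\delta(U)$, $w_2=\delta(Y)$ and $u=\delta(UY)$. Then $U$ followed by a reduced word for $w_2$ is a reduced word for $u$.

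Let $j=-3b-\frac12$, so that $w_1(j)=-b+\frac12$. Deleting the first letter can violate only the condition $\rho(-3b,b)=\rho(-b,3b)\geq1$, so it does violate it. Hence $j$ is the only position below $-3b$ at which $u$ exceeds $b$. In particular $u(j-2b)<b$, that is, $u(j)<3b$.

We claim that $\rho_{w_2}(-b,b)=0$. Otherwise there is $i$ with $w_1(i)<-b$ and $u(i)>b$. Then $i\neq j$, so $i>-3b$. The wires of $i$ and $-2b-i$ cross after $U$, hence not within $U$, so $i<-b$. The wires of $j$ and $i$ cross within $U$, so $(j,i)$ is an inversion of $u$. Its rectangle lies in $p<-b$, $b<q<3b$, where there are no test points. So a letter of $U$ is deletable, a contradiction.

By the claim and Lemma \ref{dist}, $d_Y(b,-b)=d_Y(-b,b)=2b$. So there is a weakly decreasing function $H:\ZZ\to[-b,b]$ such that $x_{ij}\in F$ whenever $2\leq i,j\leq n$ and $j-i=H(i+j)$.

The function $T+H(T)$ increases by at most one in each step. For each of the $k$ integers $j\in[b+2,n-b]$, let $T_j$ be the first time at which it equals $2j$, and put $i_j=j-H(T_j)$. The $i_j$ lie in $[2,n]$ and increase strictly. So the pairs $(i_j,j)$ generate a chain of flux zero, whose set of arcs $C$ lies in $F$.

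Let $x_{1r}\in\CE$. Consider the minor with rows $1$ and the $i_j$, and with columns $r,b+2,\dots,n-b$. All entries of its first row except $x_{1r}$ belong to $\Theta$. The order in Section \ref{order} prefers monomials without variables from $\Theta$. So by Theorem \ref{chains}(i) the leading monomial is $x_{1r}\prod_jx_{i_jj}$. Hence $C$ is closed.
\end{proof}

By Lemma \ref{closed}, the initial ideal of $I_{n-1,k}$ defines a level ring. Its type is the last nonzero entry of the $h$-vector that it shares with the ring defined by $I_{n-1,k}$. The type of the latter ring is at least this entry, and by Theorem \ref{cv} it is no larger. This proves Theorem \ref{level}.

\section{Construction of the term-order}\label{order}

\begin{defn}
We compare monomials by degree first. Among monomials of equal degree, the larger one is determined by the first of the following rules that distinguishes them, with factors counted with multiplicity:
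\begin{enumerate}
\item it has fewer factors from $\Theta$;
\item it has fewer wrapping arcs;
\item the sum of the squared lengths of its arcs is smaller;
\item it is larger in a fixed lexicographic order.
\end{enumerate}
\end{defn}

The first three rules are given by weights on the variables, so this defines a term-order $\preceq$.

\begin{proof}[Proof of Theorem \ref{chains}(i)]
The terms of the minor without a factor from $\Theta$ correspond to the bijections $\sigma:\{i_s\mid s\in\ZZ\}\to\{j_s\mid s\in\ZZ\}$ with $\sigma(i+n)=\sigma(i)+n$ and $|\sigma(i)-i|\leq b$. Define the flux of $\sigma$ as for chains. The number of wrapping factors is at least the absolute value of the flux, with equality if $\sigma$ is increasing.

Suppose that $i<i'$ and $\sigma(i)>\sigma(i')$. Exchange these two values, and likewise their translates. This preserves the flux and the bound $|\sigma(i)-i|\leq b$. It lowers the sum of the squared lengths by $2(i'-i)(\sigma(i)-\sigma(i'))$. Repeating this step, we reach an increasing bijection of the same flux, and its monomial is strictly larger than that of $\sigma$.

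The increasing bijections are the maps $i_s\mapsto j_{s+r}$. If $\varphi$ is the flux of the given chain, their flux is $\varphi+r$. If $\varphi=0$, then $r=0$ is the only choice without wrapping factors. If $\varphi>0$ and $i_{s+1}-j_s>b$ for some $s$, then no $r<0$ is allowed, and again $r=0$ is the unique best choice. So exactly one term of the minor gives the largest monomial, and it is the term of the chain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chains}(ii)]
Let $F$ be a nonface. After negating all levels, we have a path for $Q_n\setminus F$ of length at most $4b$, either from $0$ to $0$ or from some $h\in[0,b]$ to $-2b-h$. We may assume that it has one level at each time.

View the path as a continuous walk, and fold it into $[-b,b]$ by reflections at $\pm b$. This preserves lengths, parities and blocking. We obtain a closed walk from some $p\geq0$ to $p$. In the first case $p=0$, and in the second case the walk visits $-b$.

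For $2\leq T\leq2n+1$, let $H(T)$ be the level at time $T$ and let $\lambda(T)$ be the length walked until then. If $T\equiv H(T)\pmod 2$, then the arc of time $T$ and length $|H(T)|$ lies in $F$, since its letter would otherwise block the walk.

The function $T-\lambda(T)$ increases by at most one in each step. It starts at a value at most $2$ and ends at a value at least $2n+1-4b=2k+3$. Let $T_1<\dots<T_{k+1}$ be the first times at which it takes the $k+1$ values in $[2,2k+3]$ that have the parity of $p$. Put $H_s=H(T_s)$. Then $T_s\equiv H_s\pmod2$, and we set
$$i_s=(T_s-H_s)/2,\qquad j_s=(T_s+H_s)/2.$$
All the arcs $x_{i_sj_s}$ lie in $F$. Extend these data periodically by $T_{s+k+1}=T_s+2n$ and $H_{s+k+1}=H_s$.

Let $\lambda_s$ be the length of the closed walk between the $s$th chosen point and the next one. Then
\begin{equation}\label{gap}
T_{s+1}-T_s\geq2+\lambda_s.
\end{equation}
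For $1\leq s\leq k$ this is an equality, by the choice of the $T_s$. For $s=k+1$ the left side is $4b+2-(\lambda_1+\dots+\lambda_k)$, and the walk has length at most $4b$. Since $\lambda_s\geq|H_{s+1}-H_s|$, both $i_s$ and $j_s$ increase strictly. So we have a chain of size $k+1$.

For $1\leq s\leq k+1$ we have $|H_s-p|\leq\lambda(T_s)\leq4b-|H_s-p|$, and therefore
$$2+|H_s-p|\leq T_s\leq2n+1-|H_s-p|.$$
This gives $j_s\geq1$ and $i_s\leq n$, so the flux is nonnegative. If $p=0$, it also gives $i_s\geq1$ and $j_s\leq n$, so the flux is zero.

Otherwise the walk visits $-b$, so $\lambda_s\geq(H_s+b)+(H_{s+1}+b)$ for some $s$. For this $s$, inequality \eqref{gap} yields $i_{s+1}-j_s\geq b+1$. In either case the chain is leading.
\end{proof}

\end{document}
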